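# Universal embeddings of Lie incidence geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Weyl module is the absolutely universal embedding of every embeddable Grassmannian of a finite thick irreducible building of rank at least 3 over $\mathbb F_q$, $q>2$. Over infinite fields we identify the universal cover of the Weyl embedding with the Weyl module of a jet group, and decide when the two coincide. We also classify the embeddings of geometries defined by pairwise non-adjacent nodes. As an application we settle Pasini's three conjectures on the point-hyperplane geometry.

## 1. Results

An *embedding* of a point-line geometry is an injective map of its points into a projective space $\mathrm{PG}(E)$ over a division ring, with spanning image, that sends lines onto lines. Every embedding has a unique largest cover, its *hull* [R1]. An embedding is *relatively universal* if it equals its hull, and *absolutely universal* if it covers every embedding.

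Let $X_n\ne G_2$ be an irreducible root system of rank $n\ge2$, with simple roots $\alpha_i$, fundamental weights $\omega_i$ and highest root $\theta$. For a field $K$ and a nonempty set $J$ of nodes, the geometry $\Gamma=X_{n,J}(K)$ has as points the $J$-flags of the split building. Its lines are the shadows of the panels of type $j\in J$. It is a *Grassmannian* if $|J|=1$.

Put $\lambda=\sum_{j\in J}\omega_j$. The orbit of the highest weight line in the Weyl module $V(\lambda)$ gives the *Weyl embedding* of $\Gamma$. We denote its hull by $M$. Throughout we assume:

> **(H)** If $\operatorname{char}K=2$, then $\alpha_j$ is long for every $j\in J$.

In simply laced types all roots are long. For Grassmannians over perfect fields (H) is only a convention, since the special isogeny exchanges long and short nodes.

We also consider the finite buildings of type ${}^2A_n$, ${}^2D_n$, ${}^2E_6$ over $\mathbb F_q$. Their nodes are the orbits $\{j,\tau j\}$ of a diagram involution $\tau$. If $j$ and $\tau j$ are adjacent, the Grassmannian is the dual polar space $DH(2m,q^2)$, which has no embedding (see [CGP1]). Otherwise we put $J=\{j\}$ and $\lambda=\omega_j$. The Weyl embedding is then defined over $K=\mathbb F_q$ if $\tau j=j$, and over $K=\mathbb F_{q^2}$ if not.

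Finally, let $d=\dim_K\Omega_{K/\mathbb Z}\in\mathbb N\cup\{\infty\}$. Thus $d=0$ exactly when $K$ is perfect of positive characteristic or algebraic over $\mathbb Q$.

### Previous results

Split Grassmannians have an absolutely universal embedding [KS]. The problem is to identify it, and more generally to decide whether $M=V(\lambda)$. This goes back to the work of Ronan and Smith [RS], and is posed again by Pasini [P2, §2]. The surveys in [P2, §2] and [CGP1, §1] record the following.

- $M=V(\lambda)$ when $\langle\lambda,\theta^\vee\rangle=1$, with exceptions over $\mathbb F_2$. This is due to many authors, including Wells, Cooperstein, Shult, Blok and Brouwer; for $F_{4,4}$ see [DSV].
- The same holds for Hermitian Grassmannians and the embeddable finite dual polar spaces when $q>2$ (see [CGP1]).
- For $d=0$ it holds for long root geometries [V], and for split orthogonal Grassmannians of $k$-spaces with $k\le3$ and $|K|>2$ [CP].
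- For the long root geometries of type $A$ [SV, CGP2] and of types $B$, $D$ [P2], one has $\dim M=\dim V(\lambda)+d$. Work in progress by Busch and Van Maldeghem on type $E$ is reported in [P2].

### New results

**Theorem A.** *Let $\Gamma$ be a Grassmannian, other than $DH(2m,q^2)$, of a finite thick irreducible building of rank at least 3 over $\mathbb F_q$. If $q>2$, then $V(\lambda)$ is the absolutely universal embedding of $\Gamma$.*

The statement is false for $q=2$ [Li]. For $q>2$ it shows, for example, that the geometry of singular $k$-spaces of a nondegenerate quadratic form on $\mathbb F_q^N$, with $2k\le N-3$, has embedding rank $\binom Nk$. It also covers every node of $E_6,E_7,E_8,F_4$ and ${}^2E_6$.

**Theorem B.** *Let $\Gamma=X_{n,J}(K)$ with $|K|>2$, and assume $|K|\ne3,5$ if $|J|>1$. Then*
$$M=V(\lambda)\iff d=0\ \text{ or }\ \langle\lambda,\theta^\vee\rangle=1 .$$
*In all other cases $\dim M\ge\dim V(\lambda)+d$, with equality for the long root geometries $\lambda=\theta$.*

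To describe $M$ in general, view $A=K\otimes_{\mathbb Z}K$ as a $K$-algebra through the left factor. Put $\iota(t)=1\otimes t$, and let $\mathfrak m$ be the kernel of the multiplication map $\mathrm{ev}:A\to K$. Then $\mathfrak m/\mathfrak m^2=\Omega_{K/\mathbb Z}$.

Let $\mathbf G$ be the split group and $\mathbf B$ a Borel subgroup. For a nonzero finite-dimensional quotient $R$ of some $A/\mathfrak m^h$, let $\mathbf G_R$ be $\mathbf G(R)$ regarded as an algebraic group over $K$. A *highest weight module* for $\mathbf G_R$ is a rational module generated by a vector on which $\mathbf B_R$ acts by $\lambda\circ\mathrm{ev}$.

**Theorem C.** *Let $K$ be infinite, $d<\infty$, and $R=A/\mathfrak m^h$ with $h\ge\operatorname{ht}\theta$. The action of $\mathbf G(K)$ on $M$ extends through $\iota:\mathbf G(K)\to\mathbf G(R)$, and $M$ is the universal highest weight module for $\mathbf G_R$.*

The case $d=\infty$ follows by a direct limit (§2). In characteristic 0 we have $R\cong K[x_1,\dots,x_d]/(x_1,\dots,x_d)^h$. So $M$ is the local Weyl module [FL] of the current algebra $\mathfrak g\otimes K[x_1,\dots,x_d]$. For classical Grassmannians its character is therefore given by [CFK, §7].

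For $\sigma=(\sigma_j)\in\operatorname{Aut}(K)^J$, let $M_\sigma$ be the hull of the embedding of $X_{n,J}(K)$ given by the highest weight orbit in $\bigotimes_jV(\omega_j)^{\sigma_j}$. Thus $M_{\rm id}=M$.

**Theorem D.** *Let $K$ be any field, and suppose no two nodes of $J$ are adjacent. Every embedding of $X_{n,J}(K)$ is a quotient of some $M_\sigma$. The tuple $\sigma$ is unique up to composing all its entries with one automorphism.*

The point-hyperplane geometry $A_{n,\{1,n\}}(K)$ has the natural embedding $(x,\xi)\mapsto x\otimes\xi$. It also has the twisted embeddings $(x,\xi)\mapsto x^\sigma\otimes\xi$, $\sigma\ne1$, of dimension $(n+1)^2$ [TVM, DSV].

**Theorem E.** *For every field $K$ and every $n\ge2$, the twisted embeddings of $A_{n,\{1,n\}}(K)$ are relatively universal. Every embedding, assumed polarized if $n=2$, is a quotient of exactly one of the following: a twisted embedding, or the hull of the natural embedding.*

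The natural embedding is its own hull exactly when $d=0$ [CGP2], and the polarized quotients of the natural and twisted embeddings are determined in [P1, §6]. Theorem E therefore settles the three conjectures of [P1]:

1. All twisted embeddings are relatively universal. The natural one is so only for $d=0$, as was known.
2. For $n\ge3$, the natural embedding is absolutely universal if and only if $\operatorname{Aut}K=1$ and $d=0$.
3. The conjectured list of polarized embeddings is complete if and only if $d=0$. Completeness was known for $n=2$ and $K$ finite [TVM].

We do not classify the non-polarized embeddings for $n=2$, so the second conjecture is settled only for $n\ge3$.

The proofs pass from the group algebra of a unipotent group to a graded algebra. This idea is due to Quillen [Q] and, for finite Chevalley groups, to Lin and Nakano [LN]. Homomorphisms such as $\iota$ go back to Borel and Tits [BT].

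## 2. Preliminaries

We take $\mathbf G=\mathbf G_{sc}\rtimes\mathbf T_{ad}$, the simply connected group extended by the adjoint torus. This reductive group has the same building, and every root takes the value 1 on some cocharacter. Plain letters denote groups of rational points.

Let $\mathbf T\subset\mathbf B$ be the standard torus and Borel subgroup, and let $x_\beta$ be the root homomorphisms. For $\beta>0$ put $y_\beta=x_{-\beta}$, with image $\mathbf U_\beta$. Let $\mathbf U=\prod_{\beta>0}\mathbf U_\beta$, with Lie algebra $\mathfrak n$ and Chevalley basis $f_\beta$.

Let $\mathbf P_i\supset\mathbf B$ be the minimal parabolic subgroups, with Levi factors $\mathbf L_i$, and write $\mathbf U=\mathbf Q_i\rtimes\mathbf U_{\alpha_i}$. Put $\lambda_\beta=\langle\lambda,\beta^\vee\rangle$, and abbreviate the subscript $\alpha_i$ to $i$. The highest weight vector $v_\lambda$ generates a $\mathbf P_i$-submodule $V_i\subset V(\lambda)$ of dimension $\lambda_i+1$.

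The hull of an embedding $E$ is the direct sum of the 1-spaces $E_x$ of the points, modulo the linear relations that hold along lines [R1]. So $M$ and $M_\sigma$ are $G$-modules, generated by the lift $v$ of the highest weight vector. In the split case this says:

> **(U)** $M$ is universal among $KG$-modules with a vector $v$ such that $v_\lambda\mapsto v$ extends to a $P_i$-map on $V_i$ for every $i$.

In particular, $M$ is the direct limit of the modules $K\otimes_{K'}M(K')$ over the finitely generated subfields $K'$ of $K$.

**Lemma 1.** *Each of $M$ and $M_\sigma$ equals $KUv$.*

*Proof.* Let $L$ be a standard Levi subgroup of relative rank one. Write $U=QY$, where $Y=U\cap L$ and $L$ normalizes $Q$. The space $KLv$ belongs to a single point or line of $\Gamma$, and it equals $KYv$. Hence $KUv=KQ\cdot KLv$ is $L$-stable. These subgroups $L$ generate $G$. ∎

Let $\Sigma$ be the set of simple roots. In characteristic 2, add to it the positive base $\Pi_\ell$ of the subsystem of long roots.

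**Lemma 2.**

1. *In characteristic 2, the short simple reflections fix $\lambda$ and permute $\Pi_\ell$.*
2. *If $\beta\in\Sigma\setminus\{\alpha_i\}$ and $\langle\beta,\alpha_i^\vee\rangle>0$, then the characteristic is 2, $\beta\in\Pi_\ell$, and $\alpha_i$ is short.*
3. *Each $\beta\in\Sigma$ is conjugate to a simple root under the stabilizer of $\lambda$.*
4. *The $f_\beta$ with $\beta\in\Sigma$ generate $\mathfrak n$.*

*Proof.* A short simple reflection permutes the positive long roots, and it fixes $\lambda$ by (H). This gives (1). Distinct roots of a base pair non-positively, and the long simple roots lie in $\Pi_\ell$. This gives (2), and (3) follows by induction on height.

The nonzero structure constants are $\pm1,\pm2$, so (4) is clear outside characteristic 2. In characteristic 2, $\Pi_\ell$ generates the long root vectors. A non-simple short root has the form $\gamma=s_i\gamma+\alpha_i$, and then $[f_i,f_{s_i\gamma}]=\pm f_\gamma$. ∎

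## 3. Finite fields

Let $q=p^r>2$, and assume $|J|=1$ if $q\in\{3,5\}$. We prove that $M\to V(\lambda)$ is bijective, in both the split and the twisted cases.

Extend scalars to $k=\overline{\mathbb F}_q$. We have $G=\mathbf G^F$, where $F(x_\beta(t))=x_{\tau\beta}(\pm t^q)$ and $\tau=1$ in the split case. A subscript $r$ denotes the $r$-th Frobenius kernel. We use the standard facts on distribution algebras from [J].

### 3.1. A presentation of the Weyl module

The algebra $\mathcal D=\operatorname{Dist}(\mathbf U_r)$ has a basis of ordered monomials $\prod f_\beta^{(m_\beta)}$ with $m_\beta<q$. Let $\mathfrak r$ be its left ideal generated by
$$f_\beta^{(m)}\qquad(\beta\in\Sigma,\ \lambda_\beta<m<q).\tag{1}$$
It suffices to take $m=\lambda_\beta+1$ and the powers of $p$ in this range. So we may assume $m\le\max(\lambda_\beta+1,q/p)$.

In the *exceptional case*, where $q=3$ and $j$ is an end of a double bond, we need further generators. Write the long root of the bond as $2e_0$, and the short simple roots as $\gamma_a=e_a-e_{a-1}$ for $a=1,2,\dots$. Put $\beta_a=e_a+e_0$ if $\alpha_j=2e_0$, and $\beta_a=e_a-e_0$ if $\alpha_j=\gamma_1$. Add to $\mathfrak r$ the generators
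$$u_a=f_{2e_a}f_{\beta_a}\qquad(a\ge1).\tag{2}$$
All the generators kill $v_\lambda$, by weights.

**Proposition 3.** *The map $\mathcal D/\mathfrak r\to V(\lambda)$, $u\mapsto uv_\lambda$, is bijective.*

*Proof.* Put
$$Z=\operatorname{Dist}(\mathbf G_r)\otimes_{\operatorname{Dist}(\mathbf B_r)}k_\lambda,\qquad Z_i=\operatorname{Dist}(\mathbf G_r)\otimes_{\operatorname{Dist}(\mathbf P_{i,r})}V_i .$$
These are rational modules for $\mathbf B$ and $\mathbf P_i$ respectively, by $g(u\otimes w)=\operatorname{Ad}(g)u\otimes gw$. The derived actions of $\operatorname{Dist}(\mathbf B_r)$ and $\operatorname{Dist}(\mathbf P_{i,r})$ are left multiplication.

By the PBW theorem, $Z\cong\mathcal D$ and $Z_i\cong\operatorname{Dist}(\mathbf Q_{i,r})\otimes V_i$. The kernel of the surjection $Z\to Z_i$ is $\sum_{\lambda_i<m<q}\mathcal Df_i^{(m)}$, which lies in $\mathfrak r$. Let $N_i$ be the image of $\mathfrak r$ in $Z_i$.

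**Step 1: $N_i$ is $\mathbf L_i$-stable.** Let $z\in Z_i$ be the image of a generator of $\mathfrak r$, and let $\langle z\rangle$ be the $\mathbf L_i$-module it generates. It suffices to show $\langle z\rangle\subset N_i$, for then $N_i=\sum_z\operatorname{Dist}(\mathbf Q_{i,r})\langle z\rangle$.

Suppose $z$ is a highest weight vector for $\mathbf L_i$, of $\alpha_i^\vee$-weight $c$. Then $\langle z\rangle$ is spanned by the $f_i^{(l)}z$ with $l\le c$, and $f_i^{(c)}z=\pm\dot s_iz$. Therefore
$$\langle z\rangle\subset N_i\quad\text{if }c<q,\text{ or if }c=q\text{ and }\dot s_iz\in N_i.\tag{3}$$

Consider $z=f_\beta^{(m)}\otimes v_\lambda$ with $\beta\ne\alpha_i$. If $\langle\beta,\alpha_i^\vee\rangle>0$, Lemma 2 allows us to replace $\beta$ by $s_i\beta\in\Sigma$ without changing $\langle z\rangle$. So assume $b=-\langle\beta,\alpha_i^\vee\rangle\ge0$. As $\beta$ is simple or long, $\beta-\alpha_i$ is not a root. Thus $z$ is a highest weight vector, with $c=\lambda_i+bm$.

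- If $q\ge4$ and $b\le1$, then $c\le1+\max(2,q/p)<q$.
- If $q$ is even and $b=2$, then $\alpha_i$ is short, $\lambda_i=0$ and $c\le q$. Also $\dot s_iz=\pm f_{s_i\beta}^{(m)}\otimes v_\lambda\in N_i$.
- If $q\ge5$ is odd and $b=2$, then $c\le1+2q/3$ or $c\le2+\lambda_i+2\lambda_\beta$. The last number is at most 5, and at most 4 if $|J|=1$. So $c<q$.
- If $q=3$, then $m=\lambda_\beta+1$ and $\lambda_i+\lambda_\beta\le1$. So $c\le2$, unless we are in the exceptional case with $(\beta,\alpha_i)=(2e_0,\gamma_1)$.

By (3), only the exceptional case remains. Put $z_a=u_a\otimes v_\lambda$. For the pair $(2e_0,\gamma_1)$ we have $c\le4$ and
$$\operatorname{Ad}(y_i(t))f_{2e_0}=f_{2e_0}\pm tf_{e_1+e_0}\pm t^2f_{2e_1}.$$
The coefficient of $t^3$ in $y_i(t)z$ is therefore $f_i^{(3)}z=\pm z_1$. Since $f_i^{(4)}=f_if_i^{(3)}$, we get $\langle z_1\rangle\subset\langle z\rangle\subset N_i$. The other pairs $(z_a,\alpha_i)$ fall into three classes.

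- For $\alpha_i=\gamma_{a+1}$, the vector $z_a$ is a highest weight vector of weight 3, and $\dot s_iz_a=\pm z_{a+1}$. So (3) handles both $z_a$ and $z_{a+1}$.
- For $i=j$, the module $\langle z_a\rangle$ lies in $S\otimes V_j$, where $S$ is the $\mathbf L_j$-module spanned by $u_a$ and $f_{2e_a}f_{\beta_a-\alpha_j}$. Both elements lie in $\mathfrak r$, since $f_{\beta_a-\alpha_j}$ is an iterated commutator of the $f_l$ with $l\ne j$. Hence $N_i$ contains $S\otimes v_\lambda$. Applying $f_j$ shows that it contains $S\otimes V_j$.
- In every other case $z_a$ is a highest weight vector of weight at most 2, and (3) applies.

**Step 2: $W=Z/\mathfrak r$ is a $\mathbf G$-module.** By Step 1, $\mathfrak r\subset Z$ is stable under $\mathbf T$ and the simple root groups, which generate $\mathbf B$. So $W=Z_i/N_i$ is a rational $\mathbf B$-module that extends to every $\mathbf P_i$. The extension theorem of Cline, Parshall and Scott [CPS] states that such a module extends to $\mathbf G$. The extension agrees with the given $\mathbf P_i$-structures, because restriction from a parabolic subgroup to $\mathbf B$ is fully faithful.

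For the original action of $u\in\operatorname{Dist}(\mathbf G_r)$ on $W$, the identity $gug^{-1}=\operatorname{Ad}(g)u$ holds for $g\in\mathbf P_i$, hence for all $g\in\mathbf G$. Every $f_\beta^{(m)}$ with $m<q$ is conjugate into some $\operatorname{Dist}(\mathbf P_{i,r})$. So the action of $\mathcal D$ on $W$ is the one derived from $\mathbf G$.

Thus $W$ is generated as a $\mathbf G$-module by a $\mathbf B$-eigenvector of weight $\lambda$, and it is a quotient of $V(\lambda)$ [J, II.2.13]. The map $W\to V(\lambda)$ is $\mathbf B$-linear, hence $\mathbf G$-linear, hence onto. It is therefore bijective. ∎

### 3.2. Degenerating the group algebra

Grade the Hopf algebra $k[\mathbf U]=k[t_\beta]$ by $\deg t_\beta=\operatorname{ht}\beta$. Evaluation embeds $kU$ in the algebra $k[\mathbf U]^*=\prod_l\operatorname{Dist}(\mathbf U)_l$. For a subspace $\mathfrak a\subset kU$, let $\operatorname{in}\mathfrak a$ be the span of the lowest-degree terms of its elements. It has the same dimension as $\mathfrak a$, and $\operatorname{in}\mathfrak a\cdot\operatorname{in}\mathfrak b\subset\operatorname{in}(\mathfrak{ab})$.

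For an $F$-stable subgroup $\mathbf Y\subset\mathbf U$ that is a product of root groups, we claim that
$$\operatorname{in}(kY)=\operatorname{Dist}(\mathbf Y_r).\tag{4}$$
Indeed, $kY$ annihilates the ideal of $k[\mathbf Y]$ generated by the $F^*t_\beta-t_\beta$. So its lowest terms annihilate the ideal generated by the top terms $F^*t_\beta$, which is the ideal of $\mathbf Y_r$. Both sides of (4) have dimension $q^{\dim\mathbf Y}$.

Let $\mathfrak a\subset\mathfrak a'$ be the annihilators in $kU$ of $v$ and of $v_\lambda$. By (4), $\operatorname{in}\mathfrak a$ is a left ideal of $\mathcal D$. We show that it contains $\mathfrak r$.

For $\beta\in\Sigma$, let $\mathbf Y$ be generated by $\mathbf U_\beta$ and $\mathbf U_{\tau\beta}$. By Lemma 2(3), either $\mathbf Y$ fixes $v_\lambda$ and $Y$ fixes $v$, or $Y$ moves the point $\langle v\rangle$ along one line. In both cases $\dim kYv=\dim\operatorname{Dist}(\mathbf Y_r)v_\lambda$. Now $\operatorname{in}(\mathfrak a\cap kY)$ kills $v_\lambda$, so by dimension it is the whole annihilator of $v_\lambda$ in $\operatorname{Dist}(\mathbf Y_r)$. This gives the generators (1).

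In (2), one of the roots $2e_a,\beta_a$ is conjugate to $\alpha_j$ under the stabilizer of $\lambda$. Call it $\beta$, and call the other one $\gamma$. The vector $(y_\beta(1)-1)v$ spans the point of weight $\lambda-\beta$. This weight is orthogonal to $\gamma$, so $U_\gamma$ fixes that vector. Hence $(y_\gamma(1)-1)(y_\beta(1)-1)\in\mathfrak a$, and its lowest term is $u_a$.

Proposition 3 now gives
$$\mathfrak r\subset\operatorname{in}\mathfrak a\subset\operatorname{in}\mathfrak a'\subset\operatorname{Ann}_{\mathcal D}(v_\lambda)=\mathfrak r.$$
So $\mathfrak a=\mathfrak a'$, of codimension $\dim V(\lambda)$. By Lemma 1, $M\to V(\lambda)$ is bijective. This proves Theorem B for finite fields, and relative universality in Theorem A.

## 4. Infinite fields

### 4.1. The graded module

In this subsection $K$ is any field and $G$ is split. Write $I_Y$ for the augmentation ideal of a group algebra $KY$.

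**Lemma 4.** *Some power of $I_U$ annihilates $M_\sigma$.*

*Proof.* If $K$ is finite, then $U$ is a $p$-group and the claim is clear. Let $K$ be infinite. Call $Y\le U$ *nil* if a power of $I_Y$ kills $v$. The groups $U_{\alpha_i}$ are nil. We show by induction on height that every $U_\beta$ is nil.

For non-simple $\beta$, choose $i$ with $\langle\beta,\alpha_i^\vee\rangle>0$. The lower roots $\alpha_i$ and $s_i\beta$ form a base of a subsystem $A_2$ or $B_2$ containing $\beta$. Call them $\alpha,\gamma$, with $|\alpha|\le|\gamma|$. The groups $U_\gamma$, $U_{\gamma+\alpha}$ and, in type $B_2$, $U_{\gamma+2\alpha}$ generate an abelian group $C\cong K^2$ or $K^3$ containing $U_\beta$. In it, $Y_t=y_\alpha(t)U_\gamma y_\alpha(-t)$ is the line spanned by $(1,\pm t)$ or $(1,\pm t,\pm t^2)$. So any three distinct $Y_t$ generate $C$.

Choose $a$ with $I_{U_\alpha}^av=I_{U_\gamma}^av=0$. Given a finite set $S\subset K$, pick $t_1,\dots,t_a$ whose nonempty subsums all avoid $S$. Expanding $\prod_l(y_\alpha(t_l)-1)v=0$ expresses $v$ as a combination of vectors $y_\alpha(t)v$ with $t\notin S$. Hence there are pairwise disjoint finite sets $S_1,S_2,S_3$ such that $v$ lies in the span of $\{y_\alpha(t)v:t\in S_l\}$ for each $l$.

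It follows that $v$ is killed by the ideals $\mathfrak c_l=\prod_{t\in S_l}(I_{Y_t}KC)^a$ of the commutative ring $KC$. By repeated use of $(\mathfrak a+\mathfrak b)(\mathfrak a+\mathfrak c)\subset\mathfrak a+\mathfrak{bc}$, the sum $\mathfrak c_1+\mathfrak c_2+\mathfrak c_3$ contains a product of ideals $(I_{Y_t}+I_{Y_{t'}}+I_{Y_{t''}})KC$ with $t,t',t''$ distinct. Each of these equals $I_C$. So $C$ and $U_\beta$ are nil.

Now list the positive roots $\beta_1,\beta_2,\dots$ by decreasing height. Put $M_0=M_\sigma$ and $M_l=M_{l-1}/I_{U_{\beta_l}}M_{l-1}$. On the cyclic module $M_{l-1}$ the action of $U_{\beta_l}$ commutes with $U$, so $I_{U_{\beta_l}}^aM_{l-1}=0$ for some $a$. Hence $I_U^bM_l=0$ implies $I_U^{ab}M_{l-1}=0$. Descending induction finishes the proof. ∎

Let $\mathcal F^l\subset KU$ be spanned by the products of elements $y_\beta(t)-1$ whose roots have total height at least $l$. By Lemma 4, the filtration $\mathcal F^lv$ of $M_\sigma$ is finite.

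The class of $y_\beta(t)-1$ in degree $\operatorname{ht}\beta$ of $\operatorname{gr}KU$ is additive in $t$. By Chevalley's commutator formula, these classes satisfy the bracket relations of the elements $f_\beta\otimes\iota(t)$ of $\mathfrak n\otimes_KA$. Hence $\operatorname{gr}M_\sigma$ is a module for the Lie algebra $\mathfrak n\otimes_KA$, generated by the class $\bar v$ of $v$.

### 4.2. Proof of Theorem C

Let $K$ be infinite.

**Lemma 5.** *Let $R$ be a nonzero finite-dimensional quotient of some $A/\mathfrak m^h$. Let $W$ be a highest weight module for $\mathbf G_R$, with generator $w$.*

1. *$\iota(K)$ is Zariski dense in $R$. Hence $\iota(T),\iota(B),\iota(G)$ are dense in $\mathbf T_R,\mathbf B_R,\mathbf G_R$.*
2. *If $\beta>0$ and $\lambda_\beta\le1$, then $y_\beta(\mathfrak m)$ fixes $w$.*
3. *As a $G$-module through $\iota$, $W$ is a quotient of $M$, by $v\mapsto w$.*

*Proof.* (1) Let $K_0=\mathbb Q$ in characteristic 0, and $K_0=K^{p^l}$ with $p^l\ge h$ in characteristic $p$. Then $\iota(c)=c$ in $R$ for $c\in K_0$. So $\iota(K)$ is a vector space over the infinite field $K_0$, and it spans $R$ over $K$. It is therefore dense. For the groups, use the big cell.

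(2) Consider the rank one subgroup of $\mathbf G_R$ attached to $\pm\beta$. Its big cell is dense, so the submodule generated by $w$ under it is spanned by the vectors $y_\beta(a)w$. Write $y_\beta(a)w=\sum_lw_l(a)$ with $w_l$ homogeneous of degree $l$ in $a\in R$. Then $w_l(a)$ has $\mathbf T$-weight $\lambda-l\beta$.

Symmetry under $s_\beta$ gives $w_l=0$ for $l>\lambda_\beta$. If $\lambda_\beta=1$, it also gives $w_1(a)=\ell(a)\dot s_\beta w$ with $\ell$ linear. Now $\mathbf T_R$ acts on $\dot s_\beta w$ by $(\lambda-\beta)\circ\mathrm{ev}$. Applying $\mathbf T(R)$ gives $\ell(u)=\mathrm{ev}(u)\ell(1)$ for all units $u$. So $\ell$ vanishes on $\mathfrak m$.

(3) By (2), the kernel of $\mathrm{ev}$ on $\mathbf P_i(R)$ fixes $w$. So $\iota(g)w=gw$ for $g\in P_i$, where the right side uses the constant subgroup $\mathbf G\subset\mathbf G_R$. Under that subgroup $w$ generates a quotient of $V(\lambda)$. Thus (U) gives a map $M\to W$, which is onto by (1). ∎

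Now let $d<\infty$ and $R=A/\mathfrak m^h$ with $h\ge\operatorname{ht}\theta$. For $\beta\in\Sigma$, the vector $y_\beta(t)v-v\in M$ is $K$-linear in $t$, by Lemma 2(3). So $f_\beta\otimes\mathfrak m$ kills $\bar v$. By Lemma 2(4), the ideal $\mathfrak n\otimes\mathfrak m^h$ kills $\bar v$, and hence all of $\operatorname{gr}M$.

Therefore $\operatorname{gr}M$ is a quotient of the enveloping algebra $\mathcal U(\mathfrak n\otimes R)$. It is nonzero in only finitely many degrees, so $M$ is finite-dimensional. We extend the action of $G$ in three stages.

*The torus.* The surjection $\mathcal U(\mathfrak n\otimes R)_l\otimes K_\lambda\to\operatorname{gr}^lM$ is $T$-linear, where $T$ acts on the source through $\iota$ and the natural action of $\mathbf T_R$. By density its kernel is $\mathbf T_R$-stable. So the action of $T$ on $\operatorname{gr}M$ extends to $\mathbf T_R$.

Choose $c\in K^*$ of order greater than the length of the filtration, and $g\in T$ with $\alpha_i(g)=c$ for all $i$. Since $\iota(c)-c$ is nilpotent, $g$ has the single eigenvalue $\lambda(g)c^{-l}$ on $\operatorname{gr}^lM$. Its generalized eigenspaces split the filtration, so $M\cong\operatorname{gr}M$ as $T$-modules.

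*The root groups.* Choose a cocharacter $\eta$ with $\langle\beta,\eta\rangle=1$. For $t\ne0$ we have $x_\beta(t)=\eta(t)x_\beta(1)\eta(t)^{-1}$. So $x_\beta(t)$ acts as $\Phi(\iota t)$ for a morphism $\Phi:R^\times\to\mathrm{GL}(M)$. For $t\ne-1$ it also acts as $\Phi(\iota t+1)x_\beta(-1)$. These two morphisms agree by density, and their domains cover the local ring $R$. So they glue to a morphism on $R$.

*The group.* Taking products gives a morphism $\Psi$ from the big cell of $\mathbf G_R$ to $\mathrm{GL}(M)$ that agrees with the action of $UB$. The morphisms $z\mapsto g\Psi(\iota(g)^{-1}z)$, for $g\in G$, are defined on an open cover of $\mathbf G_R$ and agree on the dense set $\iota(G)$. They glue to a morphism, which is a homomorphism by density.

By density again, $\mathbf B_R$ acts on $v$ by $\lambda\circ\mathrm{ev}$, and the maps of Lemma 5(3) are $\mathbf G_R$-linear. This proves Theorem C. ∎

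### 4.3. Proof of Theorem B for infinite fields

If $d=0$, then $R=K$, and Theorem C gives $M=V(\lambda)$.

*Upper bounds.* Suppose $d<\infty$, and either $\langle\lambda,\theta^\vee\rangle=1$ or $\lambda=\theta$. By Lemma 5(2), $y_\beta(\mathfrak m)$ fixes $v$ for every long $\beta>0$, except for $\beta=\theta$ in the second case.

For short $\beta>0$, choose a short root $\epsilon>0$ such that $\beta\pm\epsilon$ are long roots. In the second case the type is $B_n$ ($n\ge3$) or $F_4$, so we can arrange $\beta+\epsilon\ne\theta$. The relation
$$x_\epsilon(1)\,y_{\beta+\epsilon}(a)\,x_\epsilon(-1)=y_{\beta+\epsilon}(a)\,y_\beta(\pm a)\,x_{\epsilon-\beta}(\pm a)$$
shows that $y_\beta(\mathfrak m)$ also fixes $v$.

The module $M$ is spanned by $\mathbf U(K)\prod_\beta y_\beta(\mathfrak m)\,v$, where $\mathbf U(K)$ is now the constant subgroup. The span $M'$ of $\mathbf U(K)v$ is a $\mathbf G$-submodule and a quotient of $V(\lambda)$. In the first case $M=M'$, so $M=V(\lambda)$. This conclusion extends to $d=\infty$ by the direct limit.

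In the second case, $M/M'$ is generated over $\mathbf U$ by the homogeneous components $w_l(a)$, $l\ge1$, of the vectors $y_\theta(a)v$ with $a\in\mathfrak m$. These have weights $(1-l)\theta\le0$ for $\mathbf G_{sc}$. By Weyl group symmetry every weight of $M/M'$ is zero. So $M/M'$ is spanned by the vectors $w_1(a)$, which are linear in $a$. Since $\theta$ is a sum of two positive long roots, commutators show that $y_\theta(\mathfrak m^2)$ fixes $v$. Hence $\dim M/M'\le d$.

*Lower bound.* Suppose $\langle\lambda,\theta^\vee\rangle\ge2$. For finite $e\le d$, take a quotient $R=K\oplus K^e$ of $A/\mathfrak m^2$. Then $\mathbf G_R/\mathbf B_R$ is the vector bundle $(TX)^{\oplus e}$ over $X=\mathbf G/\mathbf B$. The regular functions $\phi$ on $\mathbf G_R$ with $\phi(gb)=\lambda(\mathrm{ev}\,b)\phi(g)$ form the module
$$\bigoplus_l H^0\big(X,\mathcal L\otimes\operatorname{Sym}^l((T^*X)^{\oplus e})\big),\qquad\text{where } H^0(X,\mathcal L)=V(\lambda)^*.$$
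The dual of any nonzero finite-dimensional submodule is a highest weight module, generated by evaluation at 1. By Lemma 5(3),
$$\dim M\ge\dim V(\lambda)+e\cdot\dim H^0(X,\mathcal L\otimes T^*X).$$

It remains to show that the last space is nonzero. By semicontinuity we may work over $\mathbb C$. Let $w$ be an extremal vector of finite weight $\lambda$ in a level one integrable highest weight module of the affine Lie algebra of $\mathfrak g$. It is killed by $\mathfrak n^+[x]$ and by $x\mathfrak h[x]$. Its weight takes the value $1-\langle\lambda,\theta^\vee\rangle<0$ on the affine simple coroot, so $(f_\theta\otimes x)w\ne0$.

Thus $\mathcal U(\mathfrak g[x])w$, modulo its part of degree at least 2, integrates to a highest weight module for $\mathbf G_{sc}(\mathbb C[x]/(x^2))$ with nonzero part of degree one. A matrix coefficient of that part is the required section. ∎

## 5. Classification of embeddings

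For an embedding $E$, write $E_\ell$ for the 2-space of a line $\ell$, and $E_c$ for the 1-space of the point of a chamber $c$.

Suppose that $E',E$ are embeddings over $K$, and that for each line there is a linear isomorphism $E'_\ell\to E_\ell$ matching the points. It is unique up to a scalar. So an isomorphism $E'_c\to E_c$ can be transported along galleries. Across a panel of type in $J$ we extend it to the line, and across any other panel we keep it.

**Lemma 6.** *If transport is trivial around the closed galleries in every rank two residue, then $E$ and $E'$ have isomorphic hulls.*

*Proof.* Buildings are simply 2-connected [R2, Theorem 4.3], so transport is independent of the gallery. We obtain isomorphisms $E'_x\to E_x$ for all points, which extend linearly to each line. They identify the presentations of the two hulls. ∎

We use two facts about geometries of rank two.

First, a projective plane over $K$ has an absolutely universal embedding, defined over $K$. So do the quadrangles that occur here: $Q(4,K)$, $W(3,K)$ in characteristic not 2, and the finite elliptic and Hermitian quadrangles ([D] and [T, §8.6]).

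Second, an embedded grid with intersecting lines $\ell,\ell'$ is the Segre variety in $E_\ell\otimes E_{\ell'}$. Indeed, two disjoint lines span the space, and a third line of their family is the graph of a linear isomorphism between them.

*Proof of Theorem D.* Let $E$ be an embedding over a division ring $D$, and let $j\in J$. Each neighbour $i$ of $j$ lies outside $J$, so the residues of type $\{i,j\}$ are planes or quadrangles as above. Both $E$ and $V(\omega_j)$ restrict to quotients of the universal embedding of such a residue. Hence $D\cong K$, and we fix an identification. Moreover, on every line $\ell$ of type $j$, the matching of points is induced by a $\sigma_\ell$-semilinear map $V(\omega_j)_\ell\to E_\ell$, for a unique $\sigma_\ell\in\operatorname{Aut}K$.

Compare the lines of type $j$ through two $i$-adjacent chambers.

- If $i$ is a neighbour of $j$, they lie in one plane or quadrangle, and so have the same automorphism.
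- If $i\in J\setminus\{j\}$, they lie in a grid. The bijection between them along transversals is linear in $E$ and is the identity in $V(\omega_j)$. Again the automorphisms agree.
- Otherwise the two lines coincide.

By connectedness, $\sigma_\ell=\sigma_j$ depends only on $j$.

Let $E'$ be the embedding in $\bigotimes_jV(\omega_j)^{\sigma_j}$. It is linearly isomorphic to $E$ on each line. The points of a rank two residue form a point, a line, a grid, a plane or a quadrangle. In each case $E$ and $E'$ restrict to linear quotients of a common embedding, so transport is trivial there. By Lemma 6, the hull of $E$ is $M_\sigma$.

Finally, a semilinear morphism of embeddings changes all the $\sigma_j$ by the same automorphism. This gives the uniqueness of $\sigma$. ∎

*End of the proof of Theorem A.* By Tits' classification [T], the building is one of the split or twisted buildings of §1. The argument just given applies without change to a single node of a twisted building. With a single node, the automorphism can be absorbed into the identification $D\cong K$. So every embedding has hull $M$, and $M=V(\lambda)$ by §3. ∎

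## 6. Proof of Theorem E

### 6.1. The twisted embeddings

Let $\sigma\ne1$, and let $M_\sigma$ be the hull of the twisted embedding. We must show $\dim M_\sigma\le(n+1)^2$. By §4.1 it suffices to bound $\operatorname{gr}M_\sigma$.

Take dual bases $e_0,\dots,e_n$ and $\eta_0,\dots,\eta_n$, with $v$ lying over $e_0\otimes\eta_n$. For $a<b$, let $y_{ab}(t)$ send $e_a$ to $e_a+te_b$. Let $\mathfrak m'\ne\mathfrak m$ be the kernel of the map $A\to K$, $c\otimes t\mapsto c\,\sigma(t)$.

The relations along the lines through $\langle v\rangle$ show that $\bar v$ is killed by
$$f_{ab}\otimes A\ \ (0<a<b<n),\qquad f_{0b}\otimes\mathfrak m'\ \ (b<n),\qquad f_{an}\otimes\mathfrak m\ \ (a>0).$$
Taking brackets, we see that $\mathfrak n\otimes\mathfrak m\mathfrak m'$ acts as zero. Now $A/\mathfrak m\mathfrak m'=K\pi\times K\pi'$, with idempotents $\pi\in\mathfrak m$ and $\pi'\in\mathfrak m'$. So $\operatorname{gr}M_\sigma$ is a quotient of
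$$\mathcal U(\mathfrak n\otimes\pi)\bar v\ \otimes\ \mathcal U(\mathfrak n\otimes\pi')\bar v .$$

The first factor is spanned by the monomials in the commuting elements $z_b=f_{0b}\otimes\pi$, applied to $\bar v$. For $0<b<n$, the vector $z_b\bar v$ is the class of the lift of $e_b\otimes\eta_n$. This lift is fixed by $y_{0c}(t)$ for $c<n$, and $y_{0n}(t)$ moves it along a line, linearly in $t$. Hence $z_cz_b\bar v=0$ for all $c$. Applying $f_{1n}\otimes\pi$ to $z_nz_1\bar v=0$ gives $z_n^2\bar v=0$.

So the first factor has dimension at most $n+1$. By duality so has the second. This proves that the twisted embeddings are relatively universal. For $n\ge3$, Theorem D now completes the proof of Theorem E.

### 6.2. Polarized embeddings for $n=2$

The finite case is in [TVM], so let $K$ be infinite. Let $E$ be a polarized embedding over a division ring $D$. This means that for each flag $(a,H)$ of the plane there is a linear form $\phi_{a,H}$ that vanishes on a flag $(x,L)$ exactly when $x\in H$ or $a\in L$. Write $E_x$ and $E_L$ for the 2-spaces spanned by the flags containing a point $x$ or a line $L$.

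*Perspectivities are linear.* Fix a point $a$, and pass to $E/\bigcap_H\ker\phi_{a,H}$. For $x\ne a$, the space $E_x$ maps onto a point $\bar x$, at which $\phi_{a,H}$ vanishes only for $H=ax$. For $L\not\ni a$, the space $E_L$ maps isomorphically onto a line $\bar L=\{\bar x:x\in L\}$.

Consider the perspectivity $L\to L'$ with centre $a$. If $\bar L=\bar L'$, it becomes the identity. Otherwise $\bar L$ and $\bar L'$ span a plane. Choose a point $z$ of this plane at which two of the forms $\phi_{a,H}$ vanish. Then $z$ is not of the form $\bar y$.

Suppose projection from $z$ sends $\bar x\in\bar L$ to $\bar x'\in\bar L'$, with $x\ne x'$. Then $a\in xx'$, since otherwise $z$ would lie on $\overline{xx'}$. So this projection is the perspectivity. In both cases the perspectivity is induced by a linear map $E_L\to E_{L'}$.

*The field.* It follows that the group $\mathrm{PGL}_2(K)$ of projectivities of $L$ acts linearly on $\mathrm{PG}(E_L)$. Choose coordinates in which the bijection $K\cup\{\infty\}\to D\cup\{\infty\}$ fixes $0,1,\infty$. The abelian group $K^*$ acts transitively on $D^*$ by maps $y\mapsto byc^{-1}$. So $D^*/Z(D^*)$ is a product of two abelian subgroups, and is metabelian by Itô's theorem [I]. A division ring with solvable multiplicative group is commutative [H], so $D$ is a field.

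By sharp 3-transitivity, the bijection conjugates $\mathrm{PGL}_2(K)$ onto $\mathrm{PGL}_2(D)$. It matches translations with translations and homotheties with homotheties, so it is a field isomorphism $\sigma_1$. Since perspectivities are linear, $\sigma_1$ does not depend on $L$. Dually, the pencils give an isomorphism $\sigma_2$.

Identify $D$ with $K$ through $\sigma_2$, and let $E'$ be the polarized embedding $(x,\xi)\mapsto x^{\sigma_1}\otimes\xi$. It is linearly isomorphic to $E$ on every line.

*Transport.* Transport around closed galleries is a homomorphism from the first homology of the incidence graph to $K^*$. That homology is generated by apartments.

Given an apartment, choose a flag opposite all six of its flags. Let $\phi$ and $\phi'$ be the corresponding forms on $E$ and $E'$. On each of the six flags $c$, normalize $\psi_c:E'_c\to E_c$ by $\phi\psi_c=\phi'$. On each panel of the apartment, $\phi$ and $\phi'$ vanish at the same single point, so the $\psi_c$ are transports of one another.

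Transport is therefore trivial. By Lemma 6, $E$ and $E'$ have the same hull. Uniqueness follows as in Theorem D. ∎
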